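\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\QL}{\mathcal Q_L}
\newcommand{\tQL}{\widetilde{\mathcal Q}_L}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
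\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Divisors on Quot schemes in all degrees]{Cones of divisors on fixed determinant Quot schemes in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a line bundle of degree $d$ with $h^0(L)\geqslant2$ on a smooth projective complex curve of genus $g\geqslant 2$. For $2\leqslant k\leqslant r-2$, let $\QL$ be the scheme of quotients of $\OO^{\oplus r}$ of rank $k$ and determinant $L$. Its cones of divisors are known for $d\gg0$. We compute the nef cone in every degree, compute the effective cone whenever $\QL$ is irreducible, and find all cases in which $\QL$ is Fano. We show that $\QL$ is a locally factorial variety, and a Mori dream space, exactly when $d>\max\{k,r-k\}(g-1)+r$. For $r=2k$ and $d$ in an explicit interval, this last statement is proved for general $L$, and it can fail for special $L$.
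\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth projective complex curve of genus $g\geqslant2$, and $r,k$ are integers with $2\leqslant k\leqslant r-2$. For a line bundle $L$ of degree $d$ on $C$, let $\QL$ be the scheme theoretic fiber over $[L]$ of
$$\det\colon \Quot_{C/\C}(\OO_C^{\oplus r},k,d)\to\Pic^d(C),$$
where the Quot scheme parametrizes quotients of rank $k$ and degree $d$.

Over $\PP^1$ the analogous scheme is well understood in every degree. Its nef, effective and movable cones were found by Str{\o}mme \cite{Str}, Jow \cite{Jow} and Venkatram \cite{Ve}, and Ito \cite{Ito} showed that it is a Mori dream space.

In genus $g\geqslant2$ the corresponding results assume $d\gg0$. Under this hypothesis the Quot scheme is irreducible \cite{BDW,PR}. Gangopadhyay and Sebastian showed, for $(g,k)\neq(2,2)$, that $\QL$ is locally factorial of Picard rank two \cite{GS1}. In \cite[Theorem 1.1]{GS2} they computed its three cones and its canonical divisor, and deduced that it is Fano precisely for $r=2k+1$. Recently Gangopadhyay and Ito \cite{GI} computed the cones for quotients of any rank $k\leqslant r-2$ of an arbitrary bundle, and proved that $\QL$ is a Mori dream space, again for sufficiently large $d$.

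In this article we remove the hypothesis $d\gg0$ from the theorem of \cite{GS2}. Its three parts turn out to have three different ranges of validity. We always assume $h^0(L)\geqslant2$, which is automatic for $d>g$. This excludes only degenerate cases: if $h^0(L)=0$ then $\QL$ is empty, and if $h^0(L)=1$ then every point of $\QL$ defines a constant map from $C$ to the Grassmannian.

The line bundles $\alpha,\beta$ and the curves $D_1,D_2$ are defined in Section \ref{sec nef}; our $\beta$ is the $\beta_{d+g-1}$ of \cite{GS2}. The cones $\Eff$ and $\Mov$ are formed with Cartier divisors. A Fano variety means a normal Gorenstein projective variety with ample anticanonical bundle.

\begin{theorem}\label{thm cones}
Let $L$ be any line bundle with $h^0(L)\geqslant2$.
\begin{enumerate}[label=(\Alph*)]
\item The globally generated line bundles $\alpha,\beta$ form a $\Z$-basis of ${\rm N}^1(\QL)$, and
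$$\Nef(\QL)=\R_{\geqslant0}\alpha+\R_{\geqslant0}\beta.$$
The cone of curves is spanned by $D_1$ and $D_2$.
\item If $\QL$ is irreducible, then it is an integral local complete intersection, and $\Eff(\QL)$ is spanned by
$$\Theta_1=d(k+1)\alpha-k\beta,\qquad \Theta_2=-d(r-k-1)\alpha+(r-k)\beta.$$
\item If $\QL$ is irreducible, then in ${\rm N}^1(\QL)$ we have
$$\omega_{\QL}=[d(r-2k-2)+r(g-1)]\alpha+(2k-r)\beta.$$
The scheme $\QL$ is a Fano variety if and only if
$$r=2k+1\quad\text{and}\quad d\geqslant\max\{(k+1)g+k,\ (2k+1)(g-1)+1\}.$$
\end{enumerate}
\end{theorem}

The second theorem says when $\QL$ is irreducible, and when the remaining assertions of \cite{GS2} and the Mori dream property hold. Put
$$d_0:=\max\{k,r-k\}(g-1)+r,$$
and consider the condition
\begin{equation}\tag{$*$}\label{star}
r\neq2k,\quad\text{or}\quad kd\geqslant(k^2+1)g+2,\quad\text{or}\quad L\text{ is general in }\Pic^d(C).
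\end{equation}

\begin{theorem}\label{thm range}
Let $h^0(L)\geqslant2$. In {\rm (B)} and {\rm (C)} assume \eqref{star}.
\begin{enumerate}[label=(\Alph*)]
\item If $d<d_0$, then $\QL$ is reducible.
\item If $d=d_0$, then $\QL$ is integral, and it is normal if $r\neq2k$. It is not $\Q$-factorial, and $\Mov(\QL)\neq\Eff(\QL)$.
\item If $d>d_0$, then $\QL$ is integral, normal and locally factorial, with $\Pic(\QL)=\Z\alpha\oplus\Z\beta$. It is a Mori dream space, and $\Mov(\QL)=\Eff(\QL)$.
\end{enumerate}
\end{theorem}

The curve is arbitrary in both theorems. For $d\geqslant d_0$, condition \eqref{star} restricts $L$ only when $r=2k$ and $k(g+1)\leqslant d\leqslant kg+(g+1)/k$. This interval is empty if $g\leqslant k^2-2$. The restriction cannot be dropped for any even $d>d_0$ in the interval (Remark \ref{hyperelliptic}). We do not classify the exceptional pairs $(C,L)$ there, although Theorem \ref{thm cones} applies to them. Unlike \cite{GI}, we treat only quotients of the trivial bundle.

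The test curves $D_1,\dots,D_4$ are those of \cite{GS2}. In low degree the difficulty is to show that the reducible scheme $\QL$ has Picard number two. For this we degenerate curves under a Borel subgroup, following \cite{Hi}. The number $d_0$ comes from a lower bound for the rank of a Petri map. This is the method of the classical theorem of Martens \cite[Chapter IV]{ACGH}; for higher rank versions see \cite{ABH}. For $g=1$ the formula gives $d_0=r$, the known irreducibility bound for maps from an elliptic curve to a Grassmannian \cite{Bru,PP}. For finite generation we vary the stability parameter for pairs, as in \cite{Th,BDW,GI}, using a dimension estimate that holds down to $d_0$.

The three parts of Theorem \ref{thm cones} are Theorems \ref{nef}, \ref{eff} and \ref{canonical}. Theorem \ref{thm range} combines Theorems \ref{reducible}, \ref{factorial}, \ref{mov} and \ref{mds}.

\section{Recollection of some results}\label{sec recall}

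Put $\gamma:=g-1$. We shall use the following facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{stacks} The stack $\mc B_{a,e}$ of bundles of rank $a$ and degree $e$ on $C$ is smooth of dimension $a^2\gamma$. The fibers $\mc B_{a,L}$ of $\det\colon\mc B_{a,e}\to\Pic^e(C)$ are smooth and irreducible of dimension $a^2\gamma-g$, and stable bundles are dense in them. The stack of exact sequences of bundles $0\to V'\to V\to W\to0$ is representable over the stack of bundles $V$. It is smooth over the stack of pairs $(V',W)$, of relative dimension
$$-\chi(W^\vee\otimes V')=\rk(V')\chi(W)-\rk(W)\chi(V')+\rk(V')\rk(W)\gamma.$$
Applied to destabilizing sequences, this shows that the non-semistable locus has codimension at least two in $\mc B_{a,L}$.

\item\label{hoffmann} \cite[Theorem 3.1]{Hof} The Picard group of the stack of rank $a$ bundles with an isomorphism of the determinant to a fixed line bundle is generated by the determinant of cohomology.

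\item\label{faltings} \cite{Fa} For every semistable bundle $V$ there is a bundle $E\neq0$ with $H^0(V\otimes E)=H^1(V\otimes E)=0$.

\item\label{horn} \cite{Horn} A finite family of vectors can be partitioned into $s$ linearly independent subfamilies, possibly empty, if every subfamily $A$ satisfies $|A|\leqslant s\dim\langle A\rangle$.

\item\label{pairs} Consider pairs $(V,\phi)$, where $V$ is a bundle of rank $s$ and degree $d$ and $0\neq\phi\colon\OO_C^{\oplus r}\to V$. Let $\tau>d/s$ be rational. The pair is $\tau$-semistable if $\mu(V')\leqslant\tau$ for all nonzero subbundles $V'$, and $\mu(V/V')\geqslant\tau$ for all proper subbundles $V'$ containing the image of $\phi$. It is stable if these inequalities are strict. By \cite[Theorem 3.8]{Wa} or \cite[Theorem 1.1]{Lin}, with parameter $\delta=s\tau-d$, semistable pairs have a projective coarse moduli space $P(\tau)$. The stable pairs form an open subscheme, which is a fine moduli space.

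\item\label{hk} \cite[Lemma 2.8, Proposition 2.9]{HK} The multisection ring of finitely many globally generated line bundles on a projective variety is finitely generated. A normal $\Q$-factorial projective variety with $\Pic={\rm N}^1$ is a Mori dream space if its Cox ring is finitely generated.
\end{enumerate}

\section{Notation}\label{sec notation}

\begin{itemize}
\item We put $s:=r-k$, $\chi:=d-s\gamma$, $\varepsilon:=d-d_0$ and
$$n:=rd-sk\gamma-g=s^2\gamma-g+r\chi.$$
Since $\varepsilon=\chi-r+\min\{0,s-k\}\gamma$, we have
\begin{equation}\label{numerical}
j(\chi-r+j)+(s-k)z\geqslant j(\varepsilon+j)\qquad\text{for }0\leqslant z\leqslant j\gamma.
\end{equation}

\item $\PP(H)$ is the space of lines in $H$. The projections from $C\times T$ are $p_C$ and $p_2$.

\item A point of $\QL$ is a sequence $0\to K\to\OO_C^{\oplus r}\to F\to0$. Equivalently, it is the bundle $V=K^\vee$ with a generically surjective map $\phi=(\sigma_1,\dots,\sigma_r)\colon\OO_C^{\oplus r}\to V$. The universal sheaves are $\mc K,\mc F,\mc V$.

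\item Over an open substack of $\mc B_{s,L}$ of finite type containing all these $V$, represent $Rp_{2*}\mc V$ by a complex of bundles $E^0\to E^1$. Then $\QL$ is open in the zero locus of the induced section of $(E^1)^{\oplus r}$ on the total space of $(E^0)^{\oplus r}$. Hence every component of $\QL$ has dimension at least $n$, and $\QL$ is a local complete intersection if $\dim\QL=n$. This also holds for $k=1$.

\item $\QL^\circ$ is the locus where $H^1(V)=0$. It is open in a vector bundle over an open substack of $\mc B_{s,L}$, so it is smooth and irreducible of dimension $n$ if nonempty. It is nonempty for $d\geqslant sg$: take for $V$ a general direct sum of line bundles of degrees at least $g$ with product $L$.

\item $\QL^{\rm tf}$ is the locus where $F$ is torsion free, that is, where $\phi$ is surjective. It is nonempty for $d\geqslant2g$: take $V=L\oplus\OO_C^{\oplus(s-1)}$.

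\item $\tQL$ is the scheme obtained by interchanging $k$ and $s$. Dualizing gives $\QL^{\rm tf}\cong\tQL^{\rm tf}$. The interchange does not affect $n$, $d_0$ or \eqref{star}.
\end{itemize}

\section{Nef cone of $\QL$}\label{sec nef}

For a coherent sheaf $E$ on $C$, let $\lambda(E):=\det Rp_{2*}(\mc K\otimes p_C^*E)^{-1}$. By the definition of $\QL$, there is a line bundle $\alpha$ with $\det\mc K\cong L^{-1}\boxtimes\alpha^{-1}$. Thus $\lambda(\C_x)=\alpha$ for every $x\in C$. Since $\lambda$ is additive, $\lambda(E)$ depends only on the rank and degree of $E$. Define $\beta:=\lambda(M)$, where $M$ is any line bundle of degree $d+g-1$. Then, in additive notation,
\begin{equation}\label{lambda}
\lambda(E)=\rk(E)\beta+(\chi(E)-d\rk(E))\alpha.
\end{equation}
The next lemma follows \cite[\S4]{GS2}.

\begin{lemma}\label{gg}
The line bundles $\alpha$ and $\beta$ are globally generated.
\end{lemma}
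\begin{proof}
The $s$-th exterior power of $\mc K\to\OO^{\oplus r}$ gives a nowhere vanishing map $\alpha^{-1}\to\wedge^s\C^r\otimes H^0(L)\otimes\OO_{\QL}$. This proves the claim for $\alpha$.

Fix a point $K$. Intersecting with the standard flag of $\OO_C^{\oplus r}$ gives a filtration of $K$ whose quotients are line bundles of degrees in $[-d,0]$. So $H^1(K\otimes M)=H^1(M)=0$ for general $M$ of degree $d+g-1$. The second vanishing implies that $p_{2*}(\mc F\otimes p_C^*M)$ is locally free with determinant $\beta$. The first implies that $H^0(M)^{\oplus r}$ generates it at the point $K$.
\end{proof}

We now define two classes of curves. Let
$$I:=\{(D,x)\in|L|\times C\mid x\leqslant D\}.$$
Since $h^0(L)\geqslant2$, this is an ample divisor on a variety of dimension at least two, so it is connected. For $(D,x)\in I$ put
$$K'=\OO_C(x-D)\oplus\OO_C^{\oplus(s-1)}\subset\OO_C^{\oplus s}\subset\OO_C^{\oplus r}.$$
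The kernels of the surjections $K'\to\C_x$ form a $\PP^{s-1}$-bundle over $I$, which maps to $\QL$. All lines in its fibers, and all their ${\rm GL}_r$-translates, have the same numerical class $D_1$. Over such a line $\mc K$ is the kernel of a surjection $p_C^*K'\to\C_x\boxtimes\OO(1)$.

Next, adding $\OO_C^{\oplus(s-1)}$ to a nonzero map $L^{-1}\to\OO_C^{\oplus(k+1)}$ defines a morphism
\begin{equation}\label{linear space}
\PP(H^0(L)\otimes\C^{k+1})\to\QL.
\end{equation}
Let $D_2$ be the class of a line in this space. Over it $\mc K=(L^{-1}\boxtimes\OO(-1))\oplus\OO^{\oplus(s-1)}$. As $\chi(L^{-1}\otimes M)=0$, we get
\begin{equation}\label{D12}
\alpha\cdot D_1=0,\quad\beta\cdot D_1=1,\quad\alpha\cdot D_2=1,\quad\beta\cdot D_2=0.
\end{equation}

Let $\Gr$ be the Grassmannian of $s$-dimensional subspaces $S\subset\C^r$. Let $Y$ be the reduced projective scheme of pairs $(S,K)\in\Gr\times\QL$ with $K\subset S\otimes\OO_C$. It maps injectively to $\QL$.

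\begin{lemma}\label{borel}
Every curve in $\QL$ is numerically equivalent to a cycle supported on the image of $Y$.
\end{lemma}
\begin{proof}
Let $B\subset{\rm GL}_r$ be a Borel subgroup. By the Borel fixed point theorem on the Chow variety, it suffices to show that a $B$-stable integral curve lies in the image of $Y$. The stabilizer $B'$ of a point $K$ of such a curve has codimension at most one in $B$. The saturation of $K$ defines a map $f\colon C\to\Gr$, and $B'$ fixes $f(C)$ pointwise. So $f(C)$ lies in the union of the $B$-orbits of dimension at most one, which is the Schubert line. The subgroup of $B$ fixing this line pointwise has codimension two. Hence $f$ is constant.
\end{proof}

\begin{proposition}\label{rank two}
A line bundle $N$ on $\QL$ with $N\cdot D_1=N\cdot D_2=0$ is numerically trivial.
\end{proposition}
\begin{proof}
Let $c\in H^2(Y,\Q)$ be the pullback of $c_1(N)$. By Lemma \ref{borel} it is enough to show $c=0$. Consider the surjection $\rho\colon Y\to\Gr\times|L|$ which records $S$ and the divisor of $\det K\to\det S\otimes\OO_C$. Its fiber over $(S,\sum m_xx)$ is $\prod_xP_{m_x}$, where $P_m$ is the space of submodules of colength $m$ in $\C[[t]]^{\oplus s}$.

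Hermite normal form gives a paving of $P_m$ by affine spaces. They are indexed by the tuples $(m_1,\dots,m_s)$ of nonnegative integers with sum $m$, and have dimensions $\sum(i-1)m_i$. For $m\geqslant1$ there is one cell of dimension zero and one of dimension one. So $P_m$ is connected, with $b_1=0$ and $b_2=1$.

Each factor of a fiber of $\rho$ contains a curve of class $D_1$, which must span $H_2$ of that factor. Thus $c$ vanishes on every fiber. By proper base change $\rho_*\Q=\Q$ and $R^1\rho_*\Q=0$. The Leray spectral sequence now gives $c=\rho^*c'$ for some $c'\in H^2(\Gr\times|L|,\Q)=\Q^2$.

The decomposable tensors $\sigma\otimes v$ in \eqref{linear space} define points of $Y$. Moving $\sigma$ in a pencil gives a curve lying over a line in $|L|$, and moving $v$ in a pencil gives one lying over a line in $\Gr$. Both curves have class $D_2$, so $c'=0$.
\end{proof}

\begin{theorem}\label{nef}
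The classes $\alpha,\beta$ form a basis of ${\rm N}^1(\QL)$ and span the nef cone. The classes $D_1,D_2$ span the cone of curves.
\end{theorem}
\begin{proof}
By \eqref{D12} and Proposition \ref{rank two}, every line bundle $N$ is numerically equivalent to $(N\cdot D_2)\alpha+(N\cdot D_1)\beta$. Dually, every curve $\Gamma$ is equivalent to $(\beta\cdot\Gamma)D_1+(\alpha\cdot\Gamma)D_2$. Now apply Lemma \ref{gg}.
\end{proof}

\section{Dimension estimates}

In this section we bound the dimension of $\QL\setminus\QL^\circ$. A bundle is called generically generated if its global sections span its general fiber.

\begin{lemma}\label{petri}
Let $W$ be a bundle of rank $j\geqslant1$ such that $W$ and $W^\vee\otimes\omega_C$ are generically generated. Put $h=h^0(W)$ and $h'=h^1(W)$.
\begin{enumerate}
\item The Petri map $H^0(W)\otimes H^0(W^\vee\otimes\omega_C)\to H^0(\End W\otimes\omega_C)$ has rank at least $j(h+h'-j)$.
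\item Its composition with the projection to $H^0((\End W/\OO_C)\otimes\omega_C)$ has rank at least $(j-\frac1j)(h+h'-j)$.
\item We have $h,h'\geqslant j$ and $h+h'\leqslant j(g+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in C$ be general, and choose an analytic coordinate $t$ and a trivialization of $W$ near $x$. Let $A_m\subset W_x$ be the space of coefficients of $(t-x)^m$ in the sections of $W(-mx)$. The numbers $h^0(W(-mz))$ are constant for $z$ near $x$. So any section of $W(-(m+1)x)$ extends to a holomorphic family of global sections of the local form $(t-z)^{m+1}f(z,t)$. The derivative of this family at $z=x$ is a global section with expansion $-(m+1)f(x,x)(t-x)^m+\cdots$. Therefore
$$W_x=A_0\supset A_1\supset A_2\supset\cdots.$$

Choose a basis $e_1,\dots,e_j$ adapted to this flag. There are integers $a_i\geqslant1$ with sum $h$ such that $(t-x)^me_i$ is the leading term of a section of $W$ for $0\leqslant m<a_i$. In the same way $W^\vee\otimes\omega_C$ gives a basis $f_1,\dots,f_j$ of $W_x^\vee$ and integers $b_l\geqslant1$ with sum $h'$. Taking products, we find elements of the image of the Petri map with leading terms
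\begin{equation}\label{leading}
(t-x)^m\,e_i\otimes f_l,\qquad 0\leqslant m\leqslant a_i+b_l-2.
\end{equation}
They are linearly independent, and there are $\sum_{i,l}(a_i+b_l-1)=j(h+h'-j)$ of them. This proves (1).

Let $G_m\subset\End(W_x)$ be the span of the $e_i\otimes f_l$ occurring in \eqref{leading} for a given $m$. The rank in (2) is at least the sum of the dimensions of the images of the $G_m$ in $\End(W_x)/\C$. So we lose one for each $m$ with ${\rm id}\in G_m$. The matrix of the identity in the basis $e_i\otimes f_l$ is invertible. Hence, for such an $m$, there is a permutation $\pi$ with $m\leqslant a_i+b_{\pi(i)}-2$ for all $i$. Summing over $i$ gives $m+1\leqslant(h+h'-j)/j$, which proves (2).

Finally, choose a permutation $\pi$ with $f_{\pi(i)}(e_i)\neq0$ for all $i$. Taking traces in \eqref{leading} gives holomorphic $1$-forms of all orders $0,\dots,a_i+b_{\pi(i)}-2$ at $x$. So $a_i+b_{\pi(i)}-1\leqslant g$, and summing proves (3).
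\end{proof}

Let $V$ be a generically generated bundle, and let $W$ be the image of the evaluation map $V\to\Hom(V,\omega_C)^\vee\otimes\omega_C$. Then $W$ and $W^\vee\otimes\omega_C$ are generically generated, and $h^1(W)=h^1(V)$. We say that $V$ has \emph{type} $(j,y)$, where $j=\rk W$ and $y=h^1(V)-j$. Thus $j=0$ exactly when $H^1(V)=0$. Lemma \ref{petri}(3) gives
\begin{equation}\label{type}
0\leqslant y\leqslant j\gamma,\qquad -\chi(W)\leqslant y,\qquad 2y\leqslant j\gamma-\chi(W).
\end{equation}

\begin{proposition}\label{strata}
In $\mc B_{a,e}$, the generically generated bundles $V$ of type $(j,y)$ form a locus of codimension at least $j(\chi(V)+j)+2ay$. If $j<a$, the same bound holds in every fiber of $\det$.
\end{proposition}
\begin{proof}
We may assume $j\geqslant1$. Fix $h=h^0(W)$, and put $h'=j+y$ and $p=a-j$. The first order deformations of $W$ tangent to the determinantal locus $\{h^0\geqslant h\}$ form the annihilator of the image of the Petri map. So $W$ varies in a locus of dimension at most $j^2\gamma-j(h+h'-j)$. The kernel $V'$ of $V\to W$ contributes $p^2\gamma$, and by \ref{stacks} the extension contributes $a(h-h')-j\chi(V)+jp\gamma$. Subtracting these from $a^2\gamma$, the codimension is at least
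$$j\chi(V)-j^2+p(j\gamma-h)+(a+j)h'.$$
Substituting $j\gamma-h\geqslant h'-2j$, which is Lemma \ref{petri}(3), gives the stated bound. If $p>0$, then fixing $\det V$ determines $\det V'$ in terms of $W$. This lowers both our count and the dimension of the ambient stack by $g$.
\end{proof}

\begin{corollary}\label{special}
Assume $d\geqslant d_0$ and \eqref{star}. For $j\geqslant1$, let $\Sigma_{j,y}\subset\QL$ be the locus where $V$ has type $(j,y)$. Then $\dim\Sigma_{j,y}\leqslant n-1$. Equality forces $d=d_0$ and $j=1$, and moreover $y=0$ if $s>k$, and $y=\gamma$ if $s<k$.
\end{corollary}
\begin{proof}
Put $c=n-\dim\Sigma_{j,y}$. For fixed $V$ the maps $\phi$ depend on $r(\chi+j+y)$ parameters. If $j<s$, Proposition \ref{strata} and \eqref{numerical} give
$$c\geqslant j(\chi-r+j)+(s-k)y\geqslant j(\varepsilon+j),$$
and all the assertions follow. If $j=s$ and $L$ is general, the same inequalities hold, by the theorem on the dimension of a general fiber.

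Now let $j=s$ and let $L$ be arbitrary. Then $V=W$, and $h+h'-s=d-sg+2h'$. Applying Lemma \ref{petri}(2) to deformations with fixed determinant gives
$$c\geqslant\left(s-\tfrac1s\right)(d-sg+2h')-rh'.$$
The right side is an affine function of $h'$, and $0\leqslant2h'\leqslant2sg-d$ by Lemma \ref{petri}(3). Evaluating at the endpoints,
$$c\geqslant\min\left\{\left(s-\tfrac1s\right)(d-sg),\ \tfrac12rd-(sk+1)g\right\}.$$
The first number is at least $2$, since $d_0\geqslant sg+k$. If $r=2k$, the second is $kd-(k^2+1)g$, which is at least $2$ in the remaining case of \eqref{star}. If $r\neq2k$, write $\{s,k\}=\{a,b\}$ with $a>b\geqslant2$. Then $d\geqslant ag+b$, and the second number is at least
$$\left(\tfrac12a(a-b)-1\right)g+\tfrac12rb\geqslant2.\qedhere$$
\end{proof}

\section{Irreducibility and factoriality}

If $s\geqslant k$, let $Z\subset\QL^{\rm tf}$ be the closed subset where $\sigma_1,\dots,\sigma_r\in H^0(V)$ are linearly dependent. This means that $K\subset H\otimes\OO_C$ for a hyperplane $H\subset\C^r$, and then $F\cong\OO_C\oplus F'$. If $s<k$, define $Z$ in this way inside $\tQL^{\rm tf}\cong\QL^{\rm tf}$.

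\begin{lemma}\label{Z}
If $d\geqslant sg$, then $Z\neq\QL^{\rm tf}$ and $\dim Z\geqslant n-1-\varepsilon$.
\end{lemma}
\begin{proof}
The line bundle $L$ is globally generated, and $h^0(L)\geqslant(s-1)g+1>\min\{s,k\}$. We use only these two facts, so we may assume $s\geqslant k$. The bundle $V=L\oplus\OO_C^{\oplus(s-1)}$ is then globally generated with $h^0(V)\geqslant r$. Choosing $r$ general sections gives a point outside $Z$. Choosing $r-1\geqslant s+1$ general sections and the zero section gives a point of $Z$ for which $H$ is unique.

Near the latter point, the scheme of pairs $(H,K)$ with $K\subset H\otimes\OO_C$ injects into $Z$. By Section \ref{sec notation}, applied to $(r-1,k-1)$, its dimension there is at least
$$(r-1)+(r-1)d-s(k-1)\gamma-g=n-1-\varepsilon.\qedhere$$
\end{proof}

\begin{theorem}\label{reducible}
If $d<d_0$, then $\QL$ is reducible.
\end{theorem}
\begin{proof}
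If $sg\leqslant d<d_0$, then $\QL$ contains the nonempty open set $\QL^\circ$ of dimension $n$. It also contains $Z$, which is not dense and has dimension at least $n$. So $\QL$ is reducible.

Suppose $d<sg$. A general member of $|L|$ is $R+D$, where $R$ is the fixed part and $D$ is reduced and disjoint from $R$. To each point of $D$ attach an evaluation vector in $H^0(\omega_C)^\vee$. For $0\leqslant A\leqslant D$, the vectors attached to $A$ span a space of dimension $\deg A+1-h^0(A)$. If $A$ is nonspecial this equals $g>\deg A/s$. If $A$ is special it is at least $\deg A/2$, by Clifford's theorem. By \ref{horn} we can write $D=A_1+\dots+A_s$ with $h^0(A_i)=1$ for all $i$. Rational functions in $H^0(R+D)$ have no poles on $R$, so also $h^0(R+A_1)=1$.

Hence $V=\OO_C(R+A_1)\oplus\bigoplus_{i\geqslant2}\OO_C(A_i)$ defines a point of $\QL$ with $h^0(V)=s$. The locus where $h^0(V)=s$ is open, and it lies in the closed image of $Y$. This image is not all of $\QL$, since it does not contain the indecomposable tensors in \eqref{linear space}.
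\end{proof}

\begin{theorem}\label{factorial}
Assume $d\geqslant d_0$ and \eqref{star}. Then $\QL$ is an integral local complete intersection of dimension $n$. It is normal if $d>d_0$ or $r\neq2k$. If $d>d_0$, it is locally factorial with $\Pic(\QL)=\Z\alpha\oplus\Z\beta$.
\end{theorem}
\begin{proof}
Every component has dimension at least $n$, so $\QL^\circ$ is dense by Corollary \ref{special}. Thus $\QL$ is an irreducible, generically smooth local complete intersection, and hence it is integral.

Let $d>d_0$. Then $\QL\setminus\QL^\circ$ has codimension at least two. So $\QL$ is normal by Serre's criterion, and its class group is $\Pic(\QL^\circ)$. By the description of $\QL^\circ$, this is a quotient of $\Pic(\mc B_{s,L})$. The line bundles $\alpha$ and $\lambda(\OO_C)$ are defined on $\mc B_{s,L}$, and the $\mathbb G_m$-torsor of $\alpha$ is the stack of bundles $K$ with an isomorphism $\det K\cong L^{-1}$. So they generate $\Pic(\mc B_{s,L})$, by \ref{hoffmann}. By \eqref{lambda} and \eqref{D12}, the class group of $\QL$ is freely generated by the Cartier classes $\alpha,\beta$.

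Let $d=d_0$ and $s>k$. Only $\Sigma_{1,0}$ can contain a divisor of singular points. On it $h^1(V)=1$ and $h^0(V)=r+1$. Let $\psi$ span $\Hom(V,\omega_C)$. The equations of Section \ref{sec notation} are transverse at $(V,\phi)$ if the map from traceless deformations of $V$ to $H^1(V)^{\oplus r}$ induced by $\phi$ is surjective. Its dual is
$$\C^r\to H^0((\End V/\OO_C)\otimes\omega_C),\qquad(c_i)\mapsto\Big(\sum c_i\sigma_i\Big)\otimes\psi.$$
As $s\geqslant2$, an endomorphism of rank one is not a scalar. So this map is injective when the $\sigma_i$ are independent. The dependent tuples have codimension two in $H^0(V)^{\oplus r}$. Hence $\QL$ is regular in codimension one, and so normal.

Let $d=d_0$ and $s<k$. Now only $\Sigma_{1,\gamma}$ matters. On it $W\cong\OO_C$, and the surjection $V\to W$ splits because $V$ is generically generated. So $\Sigma_{1,\gamma}$ is the locus where $V\cong\OO_C\oplus V'$ with $H^1(V')=0$, and this is irreducible. It meets $\QL^{\rm tf}$: take $V'=L$ if $s=2$, and otherwise a general sum of line bundles of degrees at least $g+1$ with product $L$. Since $\QL^{\rm tf}\cong\tQL^{\rm tf}$ is normal by the previous case, $\QL$ is again regular in codimension one.
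\end{proof}

\section{Effective and movable cones}

Let $E$ be a globally generated bundle of rank $a\leqslant m-2$. The maps $\OO_C^{\oplus m}\to E$ which are not surjective at a given point have codimension $m-a+1$. So the non-surjective maps have codimension at least two. Hence a general line in $\PP(\Hom(\OO_C^{\oplus m},E))$ through a given surjection consists of surjections.

Taking $E=V$ and $E=F$, we obtain two curves $D_3,D_4\subset\QL^{\rm tf}$ through any given point of $\QL^{\rm tf}$. Over $D_3$ we have $\mc K=K\boxtimes\OO(-1)$, and over $D_4$ we have $\mc F=F\boxtimes\OO(1)$. Duality interchanges the two constructions. By Riemann--Roch,
$$\alpha\cdot D_3=s,\quad\beta\cdot D_3=d(s-1),\quad\alpha\cdot D_4=k,\quad\beta\cdot D_4=d(k+1).$$
Therefore
\begin{equation}\label{D34}
\Theta_1\cdot D_4=\Theta_2\cdot D_3=0,\qquad\Theta_1\cdot D_3=\Theta_2\cdot D_4=dr.
\end{equation}

\begin{theorem}\label{eff}
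Suppose that $\QL$ is irreducible. Then it is an integral local complete intersection of dimension $n$, both $V$ and $F$ are stable at its general point, and $\Eff(\QL)=\R_{\geqslant0}\Theta_1+\R_{\geqslant0}\Theta_2$. No nonzero effective Cartier divisor is disjoint from both a curve $D_3$ and a curve $D_4$.
\end{theorem}
\begin{proof}
By Theorem \ref{reducible} we have $d\geqslant d_0$, so $\QL^\circ$ and $\QL^{\rm tf}$ are dense. This gives the first assertion. As $\QL^\circ\to\mc B_{s,L}$ is open, the general $V$ is stable. The scheme $\tQL$ is also irreducible: it equals $\QL$ if $r=2k$, and otherwise Theorem \ref{factorial} applies. So the general $F$ is stable too.

The curves $D_3,D_4$ pass through a general point, so an effective divisor meets them nonnegatively. By Theorem \ref{nef} and \eqref{D34}, its class lies in the cone spanned by $\Theta_1,\Theta_2$. If both intersection numbers vanish, the divisor is numerically trivial, and hence zero.

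Conversely, take a point where $K$ is semistable, and choose $E$ for $K$ as in \ref{faltings}. The canonical section of the inverse determinant of cohomology $\lambda(E)$ does not vanish at this point. Since $\chi(E)=d\rk(E)/s$, formula \eqref{lambda} shows that $\lambda(E)$ is a positive multiple of $\Theta_2$. Likewise, at a point where $F$ is a semistable bundle, we get a nonvanishing section of
$$\det Rp_{2*}(\mc F\otimes p_C^*E)^{-1}=\lambda(E)^{-1}.$$
Now $\chi(E)=-d\rk(E)/k$, and this class is a positive multiple of $\Theta_1$.
\end{proof}

\begin{theorem}\label{mov}
Assume \eqref{star}.
\begin{enumerate}
\item If $d>d_0$, then $V$ and $F$ are semistable bundles outside a subset of codimension at least two, and $\Mov(\QL)=\Eff(\QL)$.
\item If $d=d_0$, then $\QL$ contains a prime divisor which is not the support of an effective Cartier divisor, and $\Mov(\QL)\neq\Eff(\QL)$.
\end{enumerate}
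\end{theorem}
\begin{proof}
(1) A prime divisor along which $V$ or $F$ is not a semistable bundle would miss the curves $D_3$ and $D_4$ if it lay outside $\QL^{\rm tf}$. As $\QL$ is locally factorial, Theorem \ref{eff} rules this out. On $\QL^{\rm tf}$, the claim for $V$ follows from Corollary \ref{special}, \ref{stacks} and the smoothness of $\QL^\circ\to\mc B_{s,L}$. The claim for $F$ is the same statement for $\tQL$. By the preceding proof, the stable base loci of $\Theta_1$ and $\Theta_2$ have codimension at least two.

(2) By Lemma \ref{Z}, the closure of $Z$ contains a prime divisor $\Delta$. Suppose first that $s\geqslant k$. A curve $D_4$ with $F$ stable misses $Z$. For $V=L\oplus\OO_C^{\oplus(s-1)}$ we have $h^0(V)=d-g+s\geqslant r+1$. So dependent $r$-tuples of sections have codimension at least two, and a general curve $D_3$ with this $V$ misses $Z$. Both curves lie in $\QL^{\rm tf}$, so they miss $\Delta$. Theorem \ref{eff} gives the first assertion.

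At any point of $Z$, move the surjection $H\otimes\OO_C\to F'$ in a general line. This gives a curve $D_5\subset Z$ over which $\mc F=\OO\oplus(F'\boxtimes\OO(1))$. We have $\alpha\cdot D_5=k-1$ and $\beta\cdot D_5=dk$, so $\Theta_1\cdot D_5=-d$. Thus $\Delta$ lies in the stable base locus of every class close to $\Theta_1$.

If $s<k$, make these constructions in $\tQL^{\rm tf}$. The first assertion follows as before. Over $D_5$ we now have $\mc K=\OO\oplus(K'\boxtimes\OO(-1))$. So $\alpha\cdot D_5=s-1$, $\beta\cdot D_5=d(s-2)$ and $\Theta_2\cdot D_5=-d$, and we conclude in the same way.
\end{proof}

\begin{remark}\label{hyperelliptic}
Let $r=2k$, and let $d$ be even with $kd\leqslant(k^2+1)g+1$. Suppose that $\pi\colon C\to\PP^1$ is a double cover and $L=\pi^*\OO(d/2)$. The quotients pulled back from $\PP^1$ form a closed subset of $\QL$ of dimension
$$kd+k^2=n-\big(kd-(k^2+1)g\big)\geqslant n-1.$$
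On it neither $V$ nor $F$ is stable. If $\QL$ is irreducible, this subset is therefore a divisor, and it misses the curves $D_3,D_4$ through a general point. So $\QL$ is reducible or not $\Q$-factorial, even when $d>d_0$.
\end{remark}

\section{Canonical divisor}

\begin{theorem}\label{canonical}
If $\QL$ is irreducible, then $\omega_{\QL}$ is numerically equivalent to $[d(s-k-2)+r\gamma]\alpha+(k-s)\beta$. The scheme $\QL$ is a Fano variety if and only if $r=2k+1$, $d\geqslant d_0$ and $d>r\gamma$.
\end{theorem}
\begin{proof}
By Theorem \ref{eff}, the section which cuts out $\QL$ in Section \ref{sec notation} is regular. The canonical bundle of $\mc B_{s,L}$ is $\det Rp_{2*}\End\mc V$, so adjunction gives
$$\omega_{\QL}=\det Rp_{2*}(\End\mc V)\otimes(\det Rp_{2*}\mc V)^{-r}.$$
Write its class as $a\alpha+b\beta$. Restricting to $D_2$ and $D_3$, we find
\begin{align*}
a&=(s-1)\big(\chi(L)-\chi(L^{-1})\big)-r\chi(L)=d(s-k-2)+r\gamma,\\
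as+bd(s-1)&=-r(d-s\gamma).
\end{align*}
Hence $b=k-s$. By Theorem \ref{nef} and Kleiman's criterion, $\omega_{\QL}^{-1}$ is ample exactly when $a<0$ and $b<0$. This means $s=k+1$ and $d>r\gamma$. For $s=k+1$, Theorems \ref{reducible} and \ref{factorial} show that $\QL$ is a normal variety exactly when $d\geqslant d_0=(k+1)g+k$.
\end{proof}

\section{Finite generation}

In this section we assume $d>d_0$ and \eqref{star}. In particular $\chi>r$.

\begin{lemma}\label{small}
Let $\tau>d/s$. The $\tau$-semistable pairs $(V,\phi)$ with $\det V\cong L$ and $\phi$ not generically surjective form a stack of dimension at most $n-2$.
\end{lemma}
\begin{proof}
Let $V_1$ be the saturation of the image of $\phi$, and let $V_2=V/V_1$. Put $a=\rk V_1$, $u=s-a\geqslant1$ and $\chi_i=\chi(V_i)$. The bundle $V_1$ is generically generated. Let $(j,y)$ be its type, and let $0\to V'\to V_1\to W\to0$ be the sequence defining the type. Put $p=\rk V'=a-j$.

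Fix these invariants. We count parameters for $V_1$ by Proposition \ref{strata}, and then for $\phi$, for $V_2$ (whose determinant is prescribed) and for the extension. The total is at most
$$\big[a^2\gamma-j(\chi_1+j)-2ay\big]+r(\chi_1+j+y)+\big[u^2\gamma-g\big]+\big[a\chi_2-u\chi_1+au\gamma\big].$$
This equals $n-c$, where
\begin{equation}\label{c}
c=j(\chi-r+j)+(s-k)y+u\chi+(k-j)\chi_2+u(a\gamma-2y).
\end{equation}

Suppose $j\leqslant k$. Put $w=\max\{0,-\chi(W)\}$. By \eqref{type} we have $w\leqslant y$ and $a\gamma-2y\geqslant-w$. Semistability gives $\mu(V_2)\geqslant\tau>\mu(V)$, so $\chi_2>0$. It also gives $\deg V'\leqslant p\tau\leqslant p\mu(V_2)$, that is, $\chi(V')\leqslant p\chi_2/u$. Hence
$$(s-j)\chi_2/u\geqslant\chi(V')+\chi_2=\chi-\chi(W).$$
It follows that $\chi_2\geqslant uw/(s-j)$. Substituting in \eqref{c},
$$c\geqslant j(\chi-r+j)+(s-k)z+u\chi,\qquad z:=y-\frac{uw}{s-j}.$$
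Since $u\leqslant s-j$, we have $0\leqslant z\leqslant j\gamma$. So \eqref{numerical} gives $c\geqslant u\chi\geqslant2$.

Suppose $j>k$. From $h^0(V_1)\geqslant a$ we get $\chi_2\leqslant\chi-p+y$. Substituting in \eqref{c} and using $y\leqslant a\gamma$,
$$c\geqslant(k+u)(\chi-a)+p(u+y)+u(a\gamma-y)\geqslant2.\qedhere$$
\end{proof}

\begin{theorem}\label{mds}
The variety $\QL$ is a Mori dream space.
\end{theorem}
\begin{proof}
Call a cone in $\Pic(\QL)\otimes\R$ \emph{good} if the part of the Cox ring graded by its lattice points is finitely generated. By \ref{hk}, it suffices to cover $\Eff(\QL)$ by finitely many good cones. Suppose that $\ell,\ell'$ are independent classes and that $\bigoplus_{a,b\geqslant0}H^0(a\ell+b\ell')$ is finitely generated. Then they span a good cone, because a graded domain is finite over a noetherian Veronese subring of finite index. In particular the nef cone is good, by Lemma \ref{gg}.

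Let $U\subset\QL$ be the locus where $V$ is semistable. Its complement has codimension at least two by Theorem \ref{mov}, and its points are $\tau$-stable pairs for every $\tau>d/s$. Put $\tau_i=d/s+i/s!$ for $0\leqslant i\leqslant N$, where $\tau_N>d$. Let $P(\tau_0)$ denote the moduli space of semistable bundles of rank $s$ and degree $d$. Let $\ell_i\in\Pic(U)=\Pic(\QL)$ be the pullback of a very ample bundle under $U\to P(\tau_i)$.

These maps are nonconstant, so each $\ell_i$ is effective and nonzero. Since $\ell_0\cdot D_3=0$, the class $\ell_0$ is a positive multiple of $\Theta_2$. At any point of $\QL$, the quotients of $V$ have nonnegative degree, so its subbundles have slope at most $d$. Thus every point of $\QL$ is $\tau_N$-stable, the morphism $\QL\to P(\tau_N)$ is injective, and $\ell_N$ is ample.

Fix $i\geqslant1$ and a rational $\tau\in(\tau_{i-1},\tau_i)$. All slopes in \ref{pairs} lie in $\frac1{s!}\Z$. So a $\tau$-semistable pair is stable, and it satisfies the semistability inequalities for both $\tau_{i-1}$ and $\tau_i$. This gives morphisms
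$$P(\tau_{i-1})\longleftarrow P(\tau)\longrightarrow P(\tau_i).$$
As $P(\tau)$ is a fine moduli space, $U$ is an open subscheme of its fiber over $[L]\in\Pic^d(C)$. Let $X$ be the normalization of the closure of $U$. A point of this closure outside $U$ is either a point of $\QL\setminus U$ or a pair as in Lemma \ref{small}. Hence $X\setminus U$ has codimension at least two. The bundles $\ell_{i-1}$ and $\ell_i$ extend to globally generated bundles on $X$, so
$$\bigoplus_{a,b\geqslant0}H^0(\QL,a\ell_{i-1}+b\ell_i)=\bigoplus_{a,b\geqslant0}H^0(X,a\ell_{i-1}+b\ell_i)$$
is finitely generated.

All the $\ell_i$ lie in the strictly convex plane cone $\Eff(\QL)$. So the good cones spanned by independent consecutive classes cover the cone spanned by $\ell_0$ and $\ell_N$. Together with the nef cone, they cover $\R_{\geqslant0}\alpha+\R_{\geqslant0}\Theta_2$.

By Theorem \ref{mov}, duality is an isomorphism in codimension one between $\QL$ and $\tQL$, so it identifies their Cox rings. It preserves $\alpha$, since $\det\mc F^\vee\cong\det\mc K$ on $C\times\QL^{\rm tf}$. It interchanges $D_3$ and $D_4$, and hence the two edges of the effective cone. Applying the above to $\tQL$ therefore covers $\R_{\geqslant0}\alpha+\R_{\geqslant0}\Theta_1$ by finitely many good cones.
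\end{proof}

\end{document}
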